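\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\G{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\title{Multiple Range Tests Control Directional Errors\\ for Up to Five Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Stepwise multiple range tests, such as the Ryan--Einot--Gabriel--Welsch test, are calibrated to avoid separating equal means but are routinely used to order means. Whether their error guarantee covers wrong orderings is a long-standing question. We settle it for up to five normal means in the balanced layout, at every level and for any degrees of freedom, and for six means with known variance. The largest probability of any false claim equals the largest Type~I familywise error rate. For any number of means, we prove the same bound when the means take two values and the noise has a known log-concave density. The general case remains open.

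\vspace{8pt}
\noindent\textbf{Keywords:} multiple comparisons, Type III error, Studentized range, likelihood-ratio order, ranks

\noindent\textbf{JEL Classifications:} C12, C44
\end{abstract}

\section{Introduction}

Researchers who compare several treatments rarely stop at saying that two of them differ. They report which one is better. Such a report can be false in two ways: the treatments may be equal, a Type~I error, or their true order may be the reverse, a directional or Type~III error.

The single-step test of \citet{tukey} guards against both errors because it comes from simultaneous confidence intervals. Stepwise multiple range tests gain power by using smaller critical values for smaller sets of means. The standard version, known as REGWQ or the Tukey--Welsch test, is due to \citet{ryan}, \citet{einot} and \citet{welsch}. Its critical values keep the probability of any Type~I error at most $\alpha$.

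That calibration does not account for directional errors, and it can leave no room for them. With known variance, the Type~I error rate can tend to $\alpha$ as two groups of equal means move apart, while at every finite distance a wrong ordering is possible as well. It has not been known whether the combined error rate stays below $\alpha$. For this reason \citet{almohamad} forgo the stepwise test when they build confidence intervals for ranks.

We answer the question for up to five means (Theorem~\ref{thm:main}). For any nondecreasing critical values and any independent estimate of scale, counting directional errors does not raise the worst-case error rate. The same holds for six means with known variance. For any number of means, we obtain the bound in two families of configurations (Theorem~\ref{thm:anyk}). One consists of all configurations with two distinct values, where we need a known noise distribution but can replace normality by log-concavity.

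We do not solve the whole problem. General configurations remain open for six or more means with estimated variance, and for seven or more with known variance.

\paragraph{Related Literature}
\citet{shaffer} showed that a stepwise test can control Type~I errors and still fail to control directional errors. She proved control for step-down tests with independent statistics under conditions that include normality. \citet{finner} extended the argument, through total positivity, to many closed tests, among them Fisher's least significant difference test for three means. \citet{guo} construct new procedures with directional control. We know of no published proof for REGWQ with more than three means.

Our proof for two values follows the plan of Shaffer and Finner: show that the probability of no error is unimodal in a shift, then check the endpoints. We obtain the unimodality from a theorem of \citet{efron}. Our proof of Theorem~\ref{thm:main} uses the inequality of \citet{anderson} and Brownian particles that coalesce and add their masses, a system studied by \citet{konarovskyi}. It also pairs each noise realization with its reflection before making a likelihood-ratio comparison, a device \citet{vaeth} uses for posterior means.

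\section{Setup}

We measure the sample means in units of their common standard error.

\begin{assumption}\label{A1}
The observations are $X_i=\mu_i+Z_i$ for $i=1,\dots,k$, with $Z_i$ independent standard normal. The scale estimate $S>0$ is independent of $Z$, and its law does not depend on $\mu$.
\end{assumption}

In the balanced one-way layout $\nu S^2\sim\chi^2_\nu$. \emph{Known variance} means $S=1$. For a vector $x$, let $r(x)=\max_i x_i-\min_i x_i$ be its range. For a set $I$ of indices, let $X_I$ be the subvector and $\bar X_I$ its average. Fix critical values $0=c_1<c_2\le\dots\le c_k$.

\begin{definition}
A set $I$ is \emph{homogeneous} if $r(X_I)\le c_{|I|}S$. The \emph{multiple range test} claims $\mu_i>\mu_j$ if $X_i>X_j$ and no homogeneous set contains both $i$ and $j$. The claim is \emph{false} if $\mu_i\le\mu_j$. We write $e(\mu)$ for the probability of at least one false claim.
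\end{definition}

A homogeneous set stays homogeneous when we add an observation lying between its extremes. The definition therefore agrees with the usual one, which tests stretches of the ordered sample from longest to shortest.

For a partition $\pi$ of $\{1,\dots,k\}$, put
\[
\beta(\pi):=\PP\big(r(Z_G)\le c_{|G|}S\text{ for all }G\in\pi\big),\qquad \beta^*:=\min_\pi\beta(\pi).
\]
The following fact is classical (see \citealp{lehmann}). Proofs omitted from the text are in the appendix.

\begin{proposition}\label{prop:typeI}
The supremum over $\mu$ of the probability of making a claim about some pair of equal means is $1-\beta^*$.
\end{proposition}

\section{Main Result}

\begin{theorem}\label{thm:main}
Suppose $k\le5$, or $k=6$ and the variance is known. Then
\[
\sup_{\mu\in\R^k}e(\mu)=1-\beta^*.
\]
\end{theorem}

Moving two groups of means closer has two effects. It makes a significant inversion between the groups more likely. It also lets one group protect the other, since a group that is not homogeneous may lie in a larger set that is. The proof must show that the second effect pays for the first, using nothing about the critical values except their order and the number $\beta^*$. It has three steps.

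First, we construct a random partition into groups of consecutive true means whose sample averages are in the correct order (Lemma~\ref{lem:coal}). Conditionally, the residuals within each group are centered normal and no more variable than under equal means. All groups are thus homogeneous with conditional probability at least $\beta^*$. If two such groups have sizes $s$ and $t$, a false claim between them requires $1/s+1/t<1$ (Lemma~\ref{lem:protect}). This already proves the theorem for $k\le4$.

Second, for $k\le6$ at most one pair of groups has $1/s+1/t<1$. Let $u\ge0$ be the gap between their averages. Let $\ell(u)$ be the probability that both groups are homogeneous but an inversion exceeds the critical value of their union. Let $g(u)$ be the probability that the union is homogeneous although one of the groups is not. At $u=0$ an excessive difference is equally likely in either direction, so replacing the two groups by their union changes the probability of homogeneity by $g(0)-2\ell(0)$. Lemma~\ref{lem:shift} finds a weight $h\in[0,1/2]$ with
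\begin{equation}\label{eq:idea}
g(u)-\ell(u)\ \ge\ h\,\big(g(0)-2\ell(0)\big).
\end{equation}
The probability of no false claim is then at least a weighted average of two probabilities that $\beta^*$ bounds from below.

Third, the weight $h$ increases with $S$, so \eqref{eq:idea} cannot simply be averaged over $S$. For sizes three and two we show that, under the standard normal law, $g(0)/\ell(0)$ also increases with $S$ (Lemma~\ref{lem:scale}). The larger weights thus fall where $g(0)-2\ell(0)$ is positive. We have not proved this for the other sizes, which is why six means require known variance.

\subsection{Any Number of Means}

\begin{theorem}\label{thm:anyk}
For every $k$, we have $e(\mu)\le1-\beta^*$ in each of the following cases.
\begin{enumerate}
\item After sorting, $\mu_2=\dots=\mu_{k-1}$.
\item The $\mu_i$ take two distinct values and $S=1$. In this case the $Z_i$ may be independent draws from any positive log-concave density, with $\beta^*$ computed under that density.
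\end{enumerate}
\end{theorem}

The first case includes $k-1$ equal means and one different mean, the configuration for which REGWQ tests a proper subset at the full level $\alpha$. The second allows two groups of any sizes at any distance. There the first effect described above dominates at short distances and the second at long distances, with at most one switch between them.

\section{Applications}

\subsection{The REGWQ Test and Ranks}

Let $q_s(a)$ be the upper $a$-quantile of $r(Z_1,\dots,Z_s)/S$. For $\alpha\in(0,1)$, the REGWQ test uses
\[
\alpha_s=1-(1-\alpha)^{s/k}\quad(2\le s\le k-2),\qquad \alpha_{k-1}=\alpha_k=\alpha,\qquad c_s=\max_{2\le j\le s}q_j(\alpha_j).
\]

\begin{corollary}\label{cor:regw}
In the cases covered by Theorems~\ref{thm:main} and~\ref{thm:anyk}, the REGWQ test satisfies $e(\mu)\le\alpha$.
\end{corollary}

\begin{proof}
Given $S$, the events defining $\beta(\pi)$ are independent, and their probabilities increase with $S$. Chebyshev's association inequality, used as in \citet{kimball}, gives $\beta(\pi)\ge\prod(1-\alpha_{|G|})$, the product being over groups of size at least two. If a group has size at least $k-1$, this product is $1-\alpha$. Otherwise it is $(1-\alpha)^{\sum|G|/k}\ge1-\alpha$. Hence $\beta^*\ge1-\alpha$.
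\end{proof}

Rank the means from smallest to largest. Let $a_i$ and $b_i$ count the means that the test places below and above $\mu_i$. If no claim is false, the rank of $\mu_i$ lies in $[1+a_i,\,k-b_i]$ for every $i$, however ties are broken. Under Corollary~\ref{cor:regw} these intervals have simultaneous coverage at least $1-\alpha$. Whenever $c_k=q_k(\alpha)$, they lie inside the intervals obtained in the same way from Tukey's test.

\subsection{A Guarded Test}

The first step of the proof applies to every $k$ and identifies the claims that still lack a guarantee. Call the claim $\mu_i>\mu_j$ \emph{reversible} if there are disjoint homogeneous sets $I\ni i$ and $J\ni j$ with $\bar X_I\le\bar X_J$.

\begin{proposition}\label{prop:guard}
For every $k$ and $\mu$, the probability of a false claim that is not reversible is at most $1-\beta^*$.
\end{proposition}

Withholding the reversible claims of REGWQ therefore controls Type~I and directional errors jointly at level $\alpha$, for any number of means and any degrees of freedom.

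\section{Conclusion}

For up to five normal means, the Type~I guarantee of a multiple range test extends to the directions it reports, with no change in critical values. The guarantee also extends to six means with known variance, and to any number of means with two distinct values under known log-concave noise. Beyond these cases, the random partition can contain several large groups. A full solution along these lines would have to account for the fact that one group may be protected by either of its neighbors.

\begin{thebibliography}{99}
\bibitem[Al Mohamad et al.(2017)]{almohamad} Al Mohamad, D., J.~J. Goeman, and E.~W. van Zwet (2017). An improvement of Tukey's HSD with application to ranking institutions. arXiv:1708.02428.
\bibitem[Anderson(1955)]{anderson} Anderson, T.~W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proceedings of the American Mathematical Society} 6, 170--176.
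\bibitem[Efron(1965)]{efron} Efron, B. (1965). Increasing properties of P\'olya frequency functions. \emph{Annals of Mathematical Statistics} 36, 272--279.
\bibitem[Einot and Gabriel(1975)]{einot} Einot, I., and K.~R. Gabriel (1975). A study of the powers of several methods of multiple comparisons. \emph{Journal of the American Statistical Association} 70, 574--583.
\bibitem[Finner(1999)]{finner} Finner, H. (1999). Stepwise multiple test procedures and control of directional errors. \emph{Annals of Statistics} 27, 274--289.
\bibitem[Guo and Romano(2016)]{guo} Guo, W., and J.~P. Romano (2016). On stepwise control of directional errors under independence and some dependence. arXiv:1602.02854.
\bibitem[Kimball(1951)]{kimball} Kimball, A.~W. (1951). On dependent tests of significance in the analysis of variance. \emph{Annals of Mathematical Statistics} 22, 600--602.
\bibitem[Konarovskyi(2017)]{konarovskyi} Konarovskyi, V. (2017). A system of coalescing heavy diffusion particles on the real line. \emph{Annals of Probability} 45, 3293--3335.
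\bibitem[Lehmann and Shaffer(1977)]{lehmann} Lehmann, E.~L., and J.~P. Shaffer (1977). On a fundamental theorem in multiple comparisons. \emph{Journal of the American Statistical Association} 72, 576--578.
\bibitem[Ryan(1960)]{ryan} Ryan, T.~A. (1960). Significance tests for multiple comparison of proportions, variances, and other statistics. \emph{Psychological Bulletin} 57, 318--328.
\bibitem[Shaffer(1980)]{shaffer} Shaffer, J.~P. (1980). Control of directional errors with stagewise multiple test procedures. \emph{Annals of Statistics} 8, 1342--1347.
\bibitem[Tukey(1953)]{tukey} Tukey, J.~W. (1953). The problem of multiple comparisons. Manuscript, Princeton University.
\bibitem[Vaeth(2025)]{vaeth} Vaeth, M. (2025). Imprecision attenuates updating. arXiv preprint.
\bibitem[Welsch(1977)]{welsch} Welsch, R.~E. (1977). Stepwise multiple comparison procedures. \emph{Journal of the American Statistical Association} 72, 566--575.
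\end{thebibliography}

\section{Appendix: Proofs}

We use two published results.
\begin{itemize}
\item \emph{Anderson's inequality} \citep{anderson}. If $V,V'$ are centered normal vectors with $\operatorname{Cov}V\preceq\operatorname{Cov}V'$, and $C=-C$ is closed and convex, then $\PP(V\in C)\ge\PP(V'\in C)$.
\item \emph{Efron's theorem} \citep{efron}. If $V_1,V_2$ are independent with log-concave densities and $\phi\ge0$ is nondecreasing in each argument, then $\E[\phi(V_1,V_2)\mid V_1+V_2=z]$ is nondecreasing in $z$ on the set where the sum has positive density.
\end{itemize}

Let $H_s=\{x\in\R^s:\sum_ix_i=0\}$. For $x\in H_s$, write $x^+=\max_ix_i$ and $x^-=-\min_ix_i$. Then
\begin{equation}\label{eq:skew}
r(x)=x^++x^-,\qquad 0\le x^\pm\le(1-1/s)\,r(x).
\end{equation}
The upper bound holds because $sx^+=\sum_i(x^+-x_i)\le(s-1)r(x)$, and likewise for $x^-$. For a real number $a$, write $a_+=\max(a,0)$.

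\subsection{Proposition~\ref{prop:typeI}}

\begin{proof}
Let $\pi$ be the partition into sets of equal means. With probability $\beta(\pi)$ all its groups are homogeneous, and then no pair of equal means is separated.

Conversely, fix $\pi$ and let the gaps between its groups tend to infinity. With probability tending to one, no homogeneous set meets two groups. In that event, the two extreme observations of any group that is not homogeneous are separated, because the $c_s$ are nondecreasing. The error probability therefore tends to $1-\beta(\pi)$.
\end{proof}

\subsection{Theorem~\ref{thm:main}}

Relabel so that $\mu_1\le\dots\le\mu_k$.

\begin{lemma}\label{lem:coal}
We can realize $X\sim N(\mu,I)$ together with a $\sigma$-field $\G$ and a $\G$-measurable partition $\pi$ of $\{1,\dots,k\}$ into intervals $G_1<\dots<G_m$, such that:
\begin{enumerate}
\item Indices with equal means lie in the same group.
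\item The averages are $\G$-measurable and satisfy $\bar X_{G_1}\le\dots\le\bar X_{G_m}$.
\item Given $\G$, the residual vectors $(X_i-\bar X_G)_{i\in G}$, $G\in\pi$, are independent and centered normal. Each is nondegenerate on $H_{|G|}$, with covariance at most the identity on $H_{|G|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a partition $\sigma$, let $P_\sigma$ be the orthogonal projection onto the vectors that are constant on its groups. Let $W,W'$ be independent standard Brownian motions in $\R^k$.

Start from $M_0=\mu$ and the partition into sets of equal means. While the partition is $\sigma$, let $dM_t=P_\sigma\,dW_t$. When the values of $M$ on adjacent groups meet, merge those groups and continue. There are at most $k-1$ mergers. The vector $M_t$ is always nondecreasing in its index and constant on the current groups. Let $\sigma(t)$ be the partition in force just before time $t$, and set
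\[
R_t=\int_0^t(I-P_{\sigma(v)})\,dW'_v .
\]
The process $M+R$ is a continuous martingale with covariation matrix $tI$. By L\'evy's characterization it is a Brownian motion started at $\mu$. Hence $X:=M_1+R_1\sim N(\mu,I)$.

Let $\G$ be generated by $W$, and let $\pi=\sigma(1)$. Part~1 holds by construction. For $t\le1$ the partition $\sigma(t)$ refines $\pi$, so $P_\pi R_1=0$ and $P_\pi X=M_1$. This gives part~2 and shows that $R_1$ is the vector of residuals.

Given $\G$, the vector $R_1$ is centered normal with covariance $\Sigma=\int_0^1(I-P_{\sigma(t)})\,dt$, which is block diagonal along $\pi$. If $\tau<1$ is the time at which $\pi$ was formed, then $(1-\tau)(I-P_\pi)\preceq\Sigma\preceq I-P_\pi$. This gives part~3.
\end{proof}

We take $S$ independent of $(W,W')$. Anderson's inequality, applied for each value of $S$, gives
\begin{equation}\label{eq:allhom}
\PP(\text{all groups of $\pi$ are homogeneous}\mid\G)\ \ge\ \beta(\pi)\ \ge\ \beta^*.
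\end{equation}

\begin{lemma}\label{lem:protect}
Let $L,U$ be disjoint homogeneous sets of sizes $s,t$. If
\begin{equation}\label{eq:cross}
\max X_L-\min X_U\le c_{s+t}S,
\end{equation}
then the test makes no claim $\mu_i>\mu_j$ with $i\in L$ and $j\in U$. Condition \eqref{eq:cross} holds whenever $\bar X_L\le\bar X_U$ and $1/s+1/t\ge1$.
\end{lemma}

\begin{proof}
Let $i\in L$, $j\in U$ and $X_i>X_j$. If $X_j\ge\min X_L$, then $L\cup\{j\}$ is homogeneous. If $X_i\le\max X_U$, then $U\cup\{i\}$ is homogeneous. Otherwise the range of $X_{L\cup U}$ is the left side of \eqref{eq:cross}, so $L\cup U$ is homogeneous.

If $\bar X_L\le\bar X_U$, then \eqref{eq:skew} bounds the left side of \eqref{eq:cross} by $(2-1/s-1/t)c_{s+t}S$. This proves the second statement.
\end{proof}

For the next two lemmas, fix sizes $s,t$ and write $c=c_{s+t}$. For $u\ge0$, define subsets of $H_s\times H_t$ by
\begin{align*}
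K&=\{r(x)\le c_s,\ r(y)\le c_t\},\\
B_u&=\{r(x)\le c,\ r(y)\le c,\ x^++y^-\le c+u,\ x^-+y^+\le c-u\},\\
E_u&=B_u\cup\big(K\cap\{x^++y^-\le c+u\}\big).
\end{align*}
Thus $B_u$ says that the numbers $x_i$ and $y_j+u$ together have range at most $c$. The sets $K$ and $B_0$ are convex and symmetric.

\begin{lemma}\label{lem:shift}
Let $(s,t)$ be $(3,2)$, $(4,2)$ or $(3,3)$, in either order. Let $x,y$ be independent nondegenerate centered normal vectors on $H_s,H_t$. Put $u^*=c(1-1/s-1/t)$ and $h(u)=\frac12(1-u/u^*)_+$. Then
\[
\PP(E_u)\ \ge\ (1-h(u))\,\PP(K)+h(u)\,\PP(B_0)\qquad\text{for all }u\ge0.
\]
\end{lemma}

\begin{proof}
Define $\ell(u)=\PP(K\cap\{x^++y^->c+u\})$ and $g(u)=\PP(B_u\setminus K)$, so that
\[
\PP(E_u)=\PP(K)+g(u)-\ell(u).
\]
On $K$, the events $x^++y^->c$ and $x^-+y^+>c$ are disjoint, since the two sums add up to $r(x)+r(y)\le2c$. The reflection $(x,y)\mapsto(-x,-y)$ exchanges them. Therefore
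\[
\PP(B_0)=\PP(K)+g(0)-2\ell(0).
\]
It suffices to show $\ell(u)\le2h(u)\ell(0)$ and $g(u)\ge h(u)g(0)$. By \eqref{eq:skew}, $\ell$ vanishes on $[u^*,\infty)$, so we may assume $u<u^*$.

\textit{The bound on $\ell$.} We show that the density of $x^++y^-$, conditional on $K$, is nonincreasing on $[c,\infty)$. Then $\ell$ is convex on $[0,\infty)$, and $\ell(u^*)=0$ gives $\ell(u)\le(1-u/u^*)\ell(0)$. Note that $x$ and $y$ remain independent given $K$.

If $t=2$, then $y^-$ is a truncated half-normal variable, with nonincreasing density on $[0,\infty)$. Since $x^+\le c$ on $K$, the claim follows by conditioning on $x$. The case $s=2$ is the same.

If $s=t=3$, condition also on the directions of $x$ and $y$ in their planes. Then $a=x^+$ and $b=y^-$ are independent, with densities proportional to $ae^{-\kappa a^2}$ on $[0,A]$ and $be^{-\kappa'b^2}$ on $[0,A']$. Here $\kappa,\kappa'>0$, and $A,A'\le2c/3$ by \eqref{eq:skew}. For $c\le z<A+A'$, the density of $a+b$ is proportional to
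\[
J(z)\,\widetilde\E\big[e^{-\kappa a^2-\kappa'b^2}\mid a+b=z\big],\qquad J(z)=\int_{z-A'}^{A}a(z-a)\,da,
\]
where $\widetilde\E$ refers to the same densities with $\kappa=\kappa'=0$. Those densities are log-concave. Efron's theorem, applied to $1-e^{-\kappa a^2-\kappa'b^2}$, shows that the expectation is nonincreasing in $z$. Also
\[
J'(z)=\tfrac12(A^2+A'^2-z^2)\le\tfrac12\big(\tfrac89c^2-c^2\big)<0 .
\]
The density vanishes beyond $A+A'$. Averaging over directions proves the claim.

\textit{The bound on $g$.} Split $B_u\setminus K$ into
\[
\Gamma^1_u=B_u\cap\{r(x)>c_s\},\qquad \Gamma^2_u=B_u\cap\{r(x)\le c_s,\ r(y)>c_t\}.
\]
Fix $x$ with $c_s<r(x)\le c$, and let $Y_u(x)=\{y:(x,y)\in B_u\}$. Put $\lambda(x)=(1-u/(c-x^-))_+$. When $\lambda(x)>0$, the defining inequalities give $\lambda(x)Y_0(x)\subseteq Y_u(x)$. A centered normal density decreases along rays, so a change of variables in dimension $t-1$ yields
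\[
\PP(y\in Y_u(x))\ \ge\ \lambda(x)^{t-1}\,\PP(y\in Y_0(x)).
\]
Because $Y_0(-x)=-Y_0(x)$, the last probability is even in $x$. When integrating over $x$, we may therefore replace $\lambda(x)^{t-1}$ by its average with $\lambda(-x)^{t-1}$. The smaller of $x^+,x^-$ is at most $c/2$, and the larger is at most $c(1-1/s)$. With $v=u/c$ we obtain
\[
\PP(\Gamma^1_u)\ge\tfrac12m_{s,t}(v)\,\PP(\Gamma^1_0),\qquad m_{s,t}(v):=(1-2v)_+^{t-1}+(1-sv)_+^{t-1}.
\]
For $\Gamma^2_u$, fix $y$ and shrink $x$ by the factor $(1-u/(c-y^+))_+$. Shrinking preserves $r(x)\le c_s$, so the same argument gives $\PP(\Gamma^2_u)\ge\frac12m_{t,s}(v)\,\PP(\Gamma^2_0)$.

It remains to check $m_{s,t}(v)\ge1-v/v^*$ for $0\le v<v^*:=u^*/c$, for each pair of sizes in both orders. The values of $v^*$ are $1/6$, $1/4$ and $1/3$.
\begin{itemize}
\item If $t=2$, then $m_{s,t}(v)\ge1-2v\ge1-v/v^*$.
\item If $s=2$, then $v<v^*\le1/4$ and $m_{s,t}(v)\ge2(1-2v)^3\ge(1-2v)^2\ge1-4v\ge1-v/v^*$.
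\item If $s=t=3$, then $m_{3,3}(v)-(1-3v)=1-7v+13v^2>0$.\qedhere
\end{itemize}
\end{proof}

Let $\gamma$ denote the standard normal law on $H_s\times H_t$.

\begin{lemma}\label{lem:scale}
Let $\{s,t\}=\{3,2\}$ and $D(a)=\gamma(aB_0)-\gamma(aK)$ for $a>0$. There is $a_0\in[0,\infty]$ such that $D(a)\le0$ for $a<a_0$ and $D(a)\ge0$ for $a>a_0$.
\end{lemma}

\begin{proof}
By symmetry take $s=3$ and $t=2$. Put $\Gamma=B_0\setminus K$ and $\Lambda=K\setminus B_0$, so $D(a)=\gamma(a\Gamma)-\gamma(a\Lambda)$. The result is immediate if either set has zero volume. Otherwise, with $z=(x,y)$,
\begin{equation}\label{eq:logder}
\frac{d}{da}\log\frac{\gamma(a\Gamma)}{\gamma(a\Lambda)}=a\big(\E_\Lambda|z|^2-\E_\Gamma|z|^2\big),
\end{equation}
where $\E_C$ refers to the density proportional to $e^{-a^2|z|^2/2}$ on $C$.

On $\Lambda$, some $|x_i-y_j|$ exceeds $c$. The linear form $x_i-y_j$ has squared norm $2/3+1/2=7/6$ on $H_3\times H_2$. Hence $\E_\Lambda|z|^2\ge6c^2/7$.

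On $\Gamma$ we have $|x|^2=\frac13\sum_{i<j}(x_i-x_j)^2\le2c^2/3$ and $|y|^2\le c^2/2$. We also use the following fact. If a density in dimension $d$ is nonincreasing along rays and supported in the centered ball of radius $\rho$, its second moment is at most $d\rho^2/(d+2)$. Indeed, on each ray the radius is smaller in the likelihood-ratio order than under the uniform law on that ball.

For fixed $x$, a nonempty $y$-section of $\Gamma^1_0$ is convex and contains $0$. The fact with $d=1$ bounds the mean of $|z|^2$ on $\Gamma^1_0$ by $2c^2/3+c^2/6=5c^2/6$. For fixed $y$, a nonempty $x$-section of $\Gamma^2_0$ is convex and contains $0$. The fact with $d=2$ bounds the mean on $\Gamma^2_0$ by $c^2/2+c^2/3=5c^2/6$.

Thus $\E_\Gamma|z|^2\le5c^2/6<6c^2/7$. By \eqref{eq:logder}, the ratio $\gamma(a\Gamma)/\gamma(a\Lambda)$ is increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
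Proposition~\ref{prop:typeI} gives $\sup_\mu e(\mu)\ge1-\beta^*$. For the reverse inequality, use Lemma~\ref{lem:coal} and condition on $\G$. We show that the conditional probability of no false claim is at least $\beta^*$. A false claim either lies within one group or places a member of an earlier group above a member of a later one.

Suppose first that the sizes of every two groups satisfy $1/s+1/t\ge1$. If all groups are homogeneous, Lemma~\ref{lem:protect} rules out false claims. Then \eqref{eq:allhom} gives the bound.

Otherwise, since $k\le6$, there are groups $L<U$ whose sizes $s,t$ are covered by Lemma~\ref{lem:shift}. At most one index lies outside $L\cup U$. Let $x,y$ be the residuals of $L,U$, and let $u=\bar X_U-\bar X_L\ge0$.

No claim is false when $(x,y)/S\in E_{u/S}$. If $L$ and $U$ are homogeneous and \eqref{eq:cross} holds, this follows from Lemma~\ref{lem:protect}, which also covers any singleton group. The other possibility is that $L\cup U$ is homogeneous, and then we need only consider an outside index $j$. Suppose $j$ comes after the group $G\in\{L,U\}$ and $X_i>X_j$ for some $i\in G$. Then $\min X_G\le\bar X_G\le X_j<X_i$, so $L\cup U\cup\{j\}$ is homogeneous. The case in which $j$ comes before $G$ is symmetric.

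Condition further on $S$, apply Lemma~\ref{lem:shift} to $(x,y)/S$, and apply Anderson's inequality to the sets $SK$ and $SB_0$. Averaging over $S$ gives
\begin{equation}\label{eq:mix}
\PP(\text{no false claim}\mid\G)\ \ge\ \E_S\big[(1-h(u/S))\,\gamma(SK)+h(u/S)\,\gamma(SB_0)\big].
\end{equation}
Here $\E_S\gamma(SK)=\beta(\pi)\ge\beta^*$. The covariance of $\gamma$ is at most the identity on $\R^{s+t}$, so Anderson's inequality also gives
\[
\E_S\gamma(SB_0)\ \ge\ \PP\big(r(Z_{L\cup U})\le cS\big)\ \ge\ \beta^*.
\]
If $S=1$, the right side of \eqref{eq:mix} is a convex combination of these two quantities, and we are done.

If $S$ is random, then $k=5$ and Lemma~\ref{lem:scale} applies. The function $a\mapsto h(u/a)$ is nondecreasing. Let $h_0\in[0,1/2]$ be its value at $a_0$, or its limit there if $a_0\in\{0,\infty\}$. Then $h(u/a)D(a)\ge h_0D(a)$ for all $a>0$. The right side of \eqref{eq:mix} is therefore at least
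\[
(1-h_0)\,\E_S\gamma(SK)+h_0\,\E_S\gamma(SB_0)\ \ge\ \beta^*.\qedhere
\]
\end{proof}

\subsection{Theorem~\ref{thm:anyk}}

\begin{proof}
\textbf{Part 1.} We may assume $k\ge3$. In Lemma~\ref{lem:coal}, one group contains $\{2,\dots,k-1\}$ and any other group is a singleton. Lemma~\ref{lem:protect} and \eqref{eq:allhom} give the result.

\textbf{Part 2.} Let $f$ be the noise density and $F$ its distribution function. By translation, the means are $0$ on a set $L$ of size $s$ and $\theta>0$ on a set $U$ of size $t=k-s$. Put $c=c_k$ and define
\begin{gather*}
Q=\{r(Z_L)\le c,\ r(Z_U)\le c\},\qquad K=\{r(Z_L)\le c_s,\ r(Z_U)\le c_t\}\subseteq Q,\\
T_1=\max Z_L-\min Z_U-c,\qquad T_2=c+\min Z_L-\max Z_U .
\end{gather*}
On $Q$ we have $T_1\le T_2$. The full set of indices is homogeneous on $Q\cap\{T_1\le\theta\le T_2\}$. By Lemma~\ref{lem:protect}, no claim is false on $K\cap\{T_1\le\theta\}$ either. The union of these events has probability
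\[
p(\theta)=\PP(Q,\ T_1\le\theta)-\PP(Q\setminus K,\ T_2<\theta).
\]
Now $p(0)\ge\PP(r(Z)\le c)\ge\beta^*$, and $p(\theta)\to\PP(K)\ge\beta^*$ as $\theta\to\infty$. It suffices to show that $p$ is unimodal, meaning first nondecreasing and then nonincreasing.

Define
\[
P(z)=F(z+c)-F(z),\quad q(z)=\frac{F(z+c_s)-F(z)}{P(z)},\quad \tilde q(w)=\frac{F(w+c)-F(w+c-c_t)}{P(w)} .
\]
Restricted to $Q$, the pair $(\max Z_L-c,\ \min Z_U)$ has density
\[
d(z,w)=st\,f(z+c)P(z)^{s-1}\,f(w)P(w)^{t-1}.
\]
Restricted to $Q\setminus K$, the pair $(\min Z_L,\ \max Z_U-c)$ has density $\phi(z,w)\,d(z,w)$, where
\[
\phi(z,w)=\frac{f(z)}{f(z+c)}\,\frac{f(w+c)}{f(w)}\,\big(1-q(z)^{s-1}\tilde q(w)^{t-1}\big).
\]
Zeroth powers are read as $1$. The difference of the two coordinates is $T_1$ for the first pair and $T_2$ for the second. Hence $p$ is absolutely continuous, and almost everywhere
\begin{equation}\label{eq:pprime}
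p'(\theta)=\Big(\int d(z,z-\theta)\,dz\Big)\Big(1-\E\big[\phi(V_1,V_2)\mid V_1-V_2=\theta\big]\Big),
\end{equation}
where $(V_1,V_2)$ has density proportional to $d$. The function $P$ is log-concave, being a convolution of log-concave functions. So $V_1$ and $-V_2$ are independent with log-concave densities.

We claim that $\phi$ is nondecreasing in $z$. By log-concavity, $f(z+v)/f(z+v')$ is nondecreasing in $z$ whenever $v\le v'$. Thus $\rho(z):=f(z)/f(z+c)$ is nondecreasing. So is $q$: it is constant if $c_s=c$, and otherwise
\[
\frac{q(z)}{1-q(z)}=\frac{\int_0^{c_s}f(z+v)/f(z+c_s)\,dv}{\int_{c_s}^{c}f(z+v)/f(z+c_s)\,dv}
\]
has a nondecreasing numerator and a nonincreasing denominator. For the same reason,
\[
\rho(z)\big(1-q(z)\big)=\frac{\int_{c_s}^{c}f(z+v)/f(z+c)\,dv}{\int_0^{c}f(z+v)/f(z)\,dv}
\]
is nondecreasing. Fix $w$ and put $b=\tilde q(w)^{t-1}\in[0,1]$. Then
\[
\rho\,(1-b\,q^{s-1})=(1-b)\rho+b\,\rho\,(1-q)\sum_{j=0}^{s-2}q^j
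\]
is a sum of products of nonnegative nondecreasing functions, which proves the claim.

The same argument, applied to the reflected density $f(-\,\cdot)$ at the point $-w-c$, shows that $\phi$ is nonincreasing in $w$. By Efron's theorem for $V_1$ and $-V_2$, the conditional expectation in \eqref{eq:pprime} is nondecreasing in $\theta$. So $p'$ changes sign at most once, from positive to negative, and $1-e(\mu)\ge p(\theta)\ge\beta^*$.
\end{proof}

\subsection{Proposition~\ref{prop:guard}}

\begin{proof}
By \eqref{eq:allhom}, all groups in Lemma~\ref{lem:coal} are homogeneous with probability at least $\beta^*$. On that event no claim is made within a group. A false claim $\mu_i>\mu_j$ must then have $i\in G_a$ and $j\in G_b$ with $a<b$. Since $\bar X_{G_a}\le\bar X_{G_b}$, the claim is reversible.
\end{proof}

\end{document}
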